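\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\epsilon}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Initial and eventual regularity of infinite energy solutions to the
Navier-Stokes equations from one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
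Bradshaw and Tsai proved that a local energy solution of the Navier-Stokes
equations is regular at small or large times if its data is small, in a Morrey
sense, at small or large scales. Their proof combines a uniformly local a priori
bound with the Caffarelli-Kohn-Nirenberg $\e$-regularity criterion. We give a
two-page proof of the full theorem which uses neither. The energy weighted by the
backward heat kernel, maximized over the center of the kernel, obeys a closed
inequality until the kernel becomes a point mass, and this bounds the velocity
pointwise. The same estimate also yields their global existence and uniqueness
theorems.
\end{abstract}

\section{Introduction}\label{sec.intro}

We consider the Navier-Stokes equations
\begin{equation}\label{eq.NSE}
\pd_t u-\Delta u+u\cdot\nb u+\nb p=0,\qquad \nb\cdot u=0,
\end{equation}
for a velocity $u$ and a pressure $p$ on $\R^3\times(0,\infty)$, with divergence
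free initial velocity $u_0$.

For $u_0\in L^2$, Leray \cite{Leray} produced global weak solutions and showed
that they have no singularities after some finite time. Lemari\'e-Rieusset
\cite{LR} developed a parallel theory of weak solutions for data of infinite
energy, asking only that
\[
\|u_0\|_{L^2_\uloc}:=\sup_{x_0\in\R^3}\|u_0\|_{L^2(B_1(x_0))}<\infty .
\]
We use the version of his class given by Bradshaw and Tsai
\cite[Definition 1.1]{BT}. Let $K_{ij}(x)=-\pd_i\pd_j(4\pi|x|)^{-1}$, and for
$x\in B_{2R}(x_0)$ put
\begin{equation}\label{eq.P}
\begin{split}
P_{x_0,R}[u](x)={}&-\Delta^{-1}\dv\dv\big(\mathbf 1_{B_{4R}(x_0)}\,u\otimes u\big)(x)\\
&-\int_{|y-x_0|\ge 4R}\big(K(x-y)-K(x_0-y)\big):(u\otimes u)(y)\,dy .
\end{split}
\end{equation}

\begin{definition}[Local energy solutions]\label{def}
Given a divergence free $u_0\in L^2_\uloc$, the class $\cN(u_0)$ consists of the
fields $u\in L^2_\loc(\R^3\times[0,\infty))$ with the following properties.
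\begin{enumerate}
\item The system \eqref{eq.NSE} holds in distributions, with a pressure
$p\in L^{3/2}_\loc(\R^3\times[0,\infty))$.
\item For each finite $t$,
\[
\esssup_{0\le s<t}\|u(s)\|_{L^2_\uloc}^2
+\sup_{x_0\in\R^3}\int_0^t\!\int_{B_1(x_0)}|\nb u|^2\,dx\,ds<\infty .
\]
\item For all $x_0$ and $R>0$, the difference $p-P_{x_0,R}[u]$ agrees on
$B_{2R}(x_0)\times(0,\infty)$ with a function of time
$c_{x_0,R}\in L^{3/2}_\loc([0,\infty))$.
\item $u(t)\to u_0$ in $L^2_\loc$ as $t\to0^+$.
\item For $0\le\phi\in C_c^\infty(\R^3\times(0,\infty))$,
\[
2\iint|\nb u|^2\phi\le\iint|u|^2(\pd_t+\Delta)\phi+\iint(|u|^2+2p)\,u\cdot\nb\phi .
\]
\item $u$ is weakly continuous from $[0,\infty)$ into $L^2(B)$ for every ball $B$.
\end{enumerate}
\end{definition}

A point $(x,t)$ is \emph{regular} if $u$ is essentially bounded on
$B_r(x)\times(t-r^2,t)$ for some $r>0$. Following \cite{BT}, we speak of
\emph{eventual regularity} if all points with $t$ beyond some fixed time are
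regular, and of \emph{initial regularity} if all points with $t$ in some interval
$(0,t_0)$ are regular. The size of the data at scale $R$ is
\[
N_R^0:=\sup_{x_0\in\R^3}\frac1R\int_{B_R(x_0)}|u_0|^2\,dx .
\]
Our purpose is to give a short proof of the main theorem of Bradshaw and Tsai,
\cite[Theorem 1.2]{BT}. They state it for one small constant $c_0$. We allow any
$c_0\le 1$.

\begin{theorem}[Initial and eventual regularity]\label{thm.main}
Fix $c_0\in(0,1]$. There are $\e_1,C>0$, depending only on $c_0$, such that for
every divergence free $u_0\in L^2_\uloc$ and every $u\in\cN(u_0)$:
\begin{enumerate}
\item If $S:=\sup_{R\ge R_0}N^0_R<\e_1$ for some $R_0>0$, then $u$ has eventual
regularity, and $t^{1/2}\|u(t)\|_{L^\infty}\le CS^{1/2}$ for $t\ge 3c_0R_0^2/4$.
\item If $S:=\sup_{R\le R_0}N^0_R<\e_1$ for some $R_0>0$, then $u$ has initial
regularity, and $t^{1/2}\|u(t)\|_{L^\infty}\le CS^{1/2}$ for $0<t\le c_0R_0^2$.
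\item If $S:=\sup_{R>0}N^0_R<\e_1$, then all points of $\R^3\times(0,\infty)$ are
regular, and $t^{1/2}\|u(t)\|_{L^\infty}\le CS^{1/2}$ for $t>0$.
\end{enumerate}
\end{theorem}

Our bound at time $t$ uses the solution only on $[0,t]$. It therefore also applies
to solutions with a finite lifespan, as long as they exist.

The proof in \cite{BT} has two stages. The a priori bound of Lemari\'e-Rieusset
\cite{LR} and Jia and \v Sver\'ak \cite{JS} is first extended to non-decaying
solutions, by means of a Gr\"onwall lemma for discontinuous functions. It shows
that $u$ and $p$ are small on a cylinder. The $\e$-regularity criterion of
Caffarelli, Kohn and Nirenberg \cite{CKN}, in the form of Lin \cite{Lin}, then
turns smallness into boundedness. The later extensions known to us, such as
\cite{BKT,BT-amalgam,KMT}, also rest on this criterion, which carries most of the
difficulty. It has been proved by induction on scales \cite{CKN}, by compactness
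and iteration \cite{Lin,Wang}, and by De Giorgi's method \cite{Vasseur}. The
concise argument of Albritton, Barker and Prange \cite{ABP} assumes smallness in
$L^4_{x,t}$, which the energy bound does not supply.

We replace both stages by one estimate, Lemma \ref{lem.gauss}, whose proof is of
the same order of difficulty as the first stage alone. It gives, for a universal
$\delta>0$,
\begin{equation}\label{eq.idea}
T\,\big\|e^{T\Delta}|u_0|^2\big\|_{L^\infty}<\delta
\quad\Longrightarrow\quad
\|u(T)\|_{L^\infty}^2\le 2\,\big\|e^{T\Delta}|u_0|^2\big\|_{L^\infty}.
\end{equation}
The only tools are Plancherel's theorem and Ladyzhenskaya's inequality
$\|f\|_{L^4}^2\lec\|f\|_{L^2}^{1/2}\|f\|_{H^1}^{3/2}$ on a fixed ball.

Two classical ideas enter. Testing the local energy inequality with a backward heat
kernel, and summing the cubic terms over dyadic scales, is the device of Scheffer
\cite{Scheffer} and of \cite[Proposition 1]{CKN}. Controlling the pressure through
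a supremum over all translates is the device of \cite{LR}. Our observation is that
much of the usual work disappears when they are used together, starting from
$t=0$. Because the kernel solves the backward heat equation, the energy inequality
has no linear term. Because every center is controlled, the pressure at scale $r$
is bounded by the energy at the same scale $r$, and need not be followed from one
scale to the next. No induction, compactness, pressure decay estimate or Gr\"onwall
lemma remains. The argument needs smallness at every center, as
Theorem \ref{thm.main} assumes, so it does not reprove the local criterion of
\cite{CKN}.

\medskip
Lemma \ref{lem.gauss} also supplies the estimates needed for the other two
subjects of \cite{BT}.

\begin{theorem}[Global existence]\label{thm.exist}
If $u_0\in L^2_\uloc$ is divergence free and $N_R^0/R\to0$ as $R\to\infty$, then
$\cN(u_0)$ is not empty.
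\end{theorem}

\begin{theorem}[Uniqueness]\label{thm.unique}
There is a universal $\e_2>0$ such that, if $\sup_{R\le R_0}N_R^0\le\e_2$, then
any two elements of $\cN(u_0)$ coincide on $\R^3\times(0,R_0^2)$.
\end{theorem}

The first is \cite[Theorem 1.5]{BT}, and the second contains
\cite[Theorems 1.6 and 1.7]{BT}. We include their proofs to show that nothing is
lost by our route, but the deductions follow known lines. For existence we truncate
and project the data, as Fern\'andez-Dalgo and Lemari\'e-Rieusset do in \cite{FL},
and take a limit of finite energy solutions; see also \cite{BKT}. For uniqueness we
estimate the integral equation, as in \cite{BT}. That every local energy solution
satisfies this equation was shown in \cite{BT-pressure}.

Section \ref{sec.reg} contains the whole proof of Theorem \ref{thm.main}.
Sections \ref{sec.exist} and \ref{sec.unique} treat Theorems \ref{thm.exist} and
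\ref{thm.unique}. Constants implied by $\lec$ are universal. We fix
$\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and write
$\zeta_L=\zeta(\cdot/L)$.

\section{Eventual and initial regularity}\label{sec.reg}

Let $u\in\cN(u_0)$, and denote the energy flux against a test function $\phi$ by
\[
\Pi_\phi(s)=\int_{\R^3}(|u|^2+2p)\,u\cdot\nb\phi\,dx .
\]
By item 6 of Definition \ref{def}, $t\mapsto\int|u(t)|^2\psi$ is lower
semicontinuous for each continuous $\psi\ge0$. In particular, the bound on $u(s)$
in item 2 holds at every time. Moreover, for every $t>0$ and every smooth
$\phi\ge0$ on $\R^3\times[0,t]$ which vanishes for large $|x|$,
\begin{equation}\label{eq.LEI}
\int|u(t)|^2\phi(t)+2\int_0^t\!\!\int|\nb u|^2\phi
\le\int|u_0|^2\phi(0)+\int_0^t\!\!\int|u|^2(\pd_s+\Delta)\phi+\int_0^t\Pi_\phi .
\end{equation}
To see this, apply item 5 to $\phi$ times a cutoff in time which rises on $[h,2h]$
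and falls on $[t-2h,t-h]$. Then let $h\to0$, using item 4 at time $0$ and lower
semicontinuity at time $t$.

We first bound the flux at a single scale.

\begin{lemma}\label{lem.flux}
Let $r>0$ and let $J$ be a time interval with $|J|\le r^2$. Suppose that
\begin{equation}\label{eq.m}
\sup_{s\in J}\int_{B_r(y)}|u(s)|^2+\int_J\int_{B_r(y)}|\nb u|^2\le mr^3
\qquad\text{for all }y\in\R^3 .
\end{equation}
Let $\phi$ be smooth and compactly supported in $x$, and suppose that for some $x_0$
\begin{equation}\label{eq.phi}
|\phi|+r|\nb\phi|\lec r^{-3}\big(1+|x-x_0|/r\big)^{-4}\qquad\text{on }\R^3\times J .
\end{equation}
Then $\int_J|\Pi_\phi|\,ds\lec r^{1/2}|J|^{1/4}m^{3/2}$.
\end{lemma}

\begin{proof}
Passing to $(ru,\,r^2p,\,r^3\phi)(rx,r^2s)$ replaces $r,m,|J|$ by
$1,r^2m,r^{-2}|J|$ and multiplies both sides of the conclusion by $r^2$. So let
$r=1$.

For $j\in\Z^3$ put $q_j=|u|^2+2(p-c_{j,1})$. In \eqref{eq.P}, the operator
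$\Delta^{-1}\dv\dv$ is bounded on $L^2$, and $|K(x-y)-K(j-y)|\lec|y-j|^{-4}$ when
$|x-j|<1$ and $|y-j|\ge4$. Hence, by Ladyzhenskaya's inequality and \eqref{eq.m},
for a.e.\ $s\in J$,
\[
\|q_j\|_{L^2(B_1(j))}
\lec\|u\|_{L^4(B_4(j))}^2+\int_{|y-j|\ge4}\frac{|u|^2}{|y-j|^4}\,dy
\lec m^{1/4}\|\nb u\|_{L^2(B_4(j))}^{3/2}+m .
\]
Multiply by $\|u\|_{L^2(B_1(j))}\le m^{1/2}$ and use H\"older's inequality in time.
Since $|J|\le1$,
\begin{equation}\label{eq.ball}
\int_J\int_{B_1(j)}|q_j||u|\lec|J|^{1/4}m^{3/2}.
\end{equation}
Take a partition of unity $\eta_j=\eta(\cdot-j)$, $j\in\Z^3$, with
$\eta\in C_c^\infty(B_1)$. As $u$ is divergence free,
$\int c_{j,1}\,u\cdot\nb(\eta_j\phi)\,dx=0$, and so
\[
\Pi_\phi=\sum_j\int q_j\,u\cdot\nb(\eta_j\phi)\,dx .
\]
By \eqref{eq.phi}, $|\nb(\eta_j\phi)|\lec(1+|j-x_0|)^{-4}$. These numbers have a
sum bounded independently of $x_0$, so the lemma follows from \eqref{eq.ball}.
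\end{proof}

\begin{lemma}[Gaussian energy estimate]\label{lem.gauss}
There is a universal $\delta>0$ with the following property. Let $a,T>0$ and
suppose $e^{T\Delta}|u_0|^2\le a$ on $\R^3$. If $0\le t<T$ and $a\sqrt{tT}<\delta$,
then
\begin{equation}\label{eq.gauss}
e^{(T-t)\Delta}|u(t)|^2+2\int_0^te^{(T-s)\Delta}|\nb u(s)|^2\,ds\le2a
\qquad\text{on }\R^3 .
\end{equation}
If $aT<\delta$, then also $\|u(T)\|_{L^\infty}^2\le2a$.
\end{lemma}

\begin{proof}
For $x_0\in\R^3$ and $L\ge\sqrt T$ let
\[
G(x,s)=\big(4\pi(T-s)\big)^{-3/2}\exp\Big(-\frac{|x-x_0|^2}{4(T-s)}\Big),
\qquad \phi=\zeta_LG .
\]
Define two nondecreasing functions on $[0,T)$ by
\[
E(t)=\sup_{x_0,\ \tau\le t}\Big(\int|u(\tau)|^2G(\tau)+2\int_0^\tau\!\!\int|\nb u|^2G\Big),
\qquad
F(t)=\sup_{x_0,\,L}\int_0^t|\Pi_\phi|\,ds .
\]
For $s\le t<T$ we have $G\le C_{t,T}\,e^{-|x-x_0|}$, so $E(t)$ is finite by item 2.
Since $(\pd_s+\Delta)G=0$, we also have
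$|(\pd_s+\Delta)\phi|\le C_{t,T}L^{-1}e^{-|x-x_0|}$. Letting $L\to\infty$ in
\eqref{eq.LEI} therefore gives
\begin{equation}\label{eq.EF}
E(t)\le a+F(t).
\end{equation}

Next let $0\le t'<t<T$, and split $[t',t]$ into the intervals
\[
J_k=\{s\in[t',t]:\ r_k^2/4<T-s\le r_k^2\},\qquad r_k=2^{-k}\sqrt T,\quad k\ge0 .
\]
For $s\in J_k$ we have $G\gtrsim r_k^{-3}$ on $B_{r_k}(x_0)$. Because $E$ is a
supremum over all centers, \eqref{eq.m} holds on $J_k$ with $r=r_k$ and
$m\lec E(t)$. Also \eqref{eq.phi} holds on $J_k$ with $r=r_k$, since $L\ge r_k$.
Applying Lemma \ref{lem.flux} on each $J_k$ and using
$\sum_kr_k^{1/2}\lec T^{1/4}$, we get
\begin{equation}\label{eq.FE}
F(t)\le F(t')+C_1T^{1/4}(t-t')^{1/4}E(t)^{3/2}
\end{equation}
with $C_1$ universal. As $F(0)=0$, this shows that $F$ is finite and continuous on
$[0,T)$. Taking $t'=0$ and inserting \eqref{eq.EF},
\[
F(t)\le C_1(tT)^{1/4}\big(a+F(t)\big)^{3/2}.
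\]
Thus $F(t)=a$ forces $a\sqrt{tT}\ge\delta:=1/(8C_1^2)$. By continuity, $F(t)<a$ as
long as $a\sqrt{tT}<\delta$, and \eqref{eq.EF} gives \eqref{eq.gauss}.

If $aT<\delta$, then \eqref{eq.gauss} holds for all $t<T$. For $0<T-t<h$ it follows
that
\[
e^{h\Delta}|u(t)|^2=e^{(h-T+t)\Delta}\,e^{(T-t)\Delta}|u(t)|^2\le2a .
\]
Letting $t\to T$, lower semicontinuity gives $e^{h\Delta}|u(T)|^2\le2a$. Letting
$h\to0$ gives $|u(T)|^2\le2a$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Letting $a$ decrease to $\|e^{T\Delta}|u_0|^2\|_{L^\infty}$ in
Lemma \ref{lem.gauss} proves \eqref{eq.idea}. Covering $\R^3$ by the balls of
radius $\sqrt t$ centered on $x+\sqrt t\,\Z^3$ shows that
$t\,e^{t\Delta}|u_0|^2(x)\le C_2N^0_{\sqrt t}$, with $C_2$ universal. Hence, for
every $t>0$,
\begin{equation}\label{eq.onescale}
N^0_{\sqrt t}<\delta/C_2\quad\Longrightarrow\quad
t\,\|u(t)\|_{L^\infty}^2\le2C_2N^0_{\sqrt t}.
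\end{equation}
Take $\e_1=(c_0/2)^{1/2}\delta/C_2$. In parts 2 and 3 we have $N^0_{\sqrt t}\le S$
for all $t$ in the stated range, so these parts follow at once. In part 1, let
$t\ge c_0R_0^2/2$ and $R=\max(\sqrt t,R_0)$. Then
\[
N^0_{\sqrt t}\le\frac R{\sqrt t}\,N_R^0\le(2/c_0)^{1/2}S<\delta/C_2 .
\]
So \eqref{eq.onescale} gives the required bound for all $t\ge c_0R_0^2/2$, and
every point with $t>c_0R_0^2/2$ is regular.
\end{proof}

\section{Global existence}\label{sec.exist}

We use Leray's theorem in the following form (see \cite{Leray} and
\cite[Proposition 30.1]{LR}). Divergence free data in $L^2$ admit a global solution
$u\in L^\infty L^2\cap L^2\dot H^1$, with $p=-\Delta^{-1}\dv\dv(u\otimes u)$, which
is weakly continuous in $L^2$, attains its data strongly, and satisfies the local
energy inequality. Such a solution meets Definition \ref{def}.

\begin{proof}[Proof of Theorem \ref{thm.exist}]
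We may assume $u_0\ne0$.

\emph{Step 1.} For $n\ge1$, the Leray projection
$u_0^n=\zeta_nu_0-\nb\Delta^{-1}(u_0\cdot\nb\zeta_n)$ of $\zeta_nu_0$ is divergence
free and lies in $L^2$. It satisfies
\[
|u_0^n-\zeta_nu_0|(x)\lec\frac1n\int_{n\le|y|\le2n}\frac{|u_0(y)|}{|x-y|^2}\,dy .
\]
The contribution of $|x-y|<n/2$ vanishes for $|x|<n/2$, and is everywhere bounded
by the convolution of $|u_0|$ with a kernel of $L^1$ norm $2\pi$. The rest is
$\lec n^{-1}(N_n^0)^{1/2}$ by the Cauchy-Schwarz inequality. This number tends to
$0$, and by a covering argument it is $\lec R^{-1}(N_R^0)^{1/2}$ for $R\le n$.
Hence $u_0^n\to u_0$ in $L^2_\loc$, and
\[
\sup_{x_0}\frac1R\int_{B_R(x_0)}|u_0^n|^2\lec N_R^0\qquad(n\ge R).
\]

\emph{Step 2.} Let $(u^n,p^n)$ be a Leray solution with data $u_0^n$, and fix
$t>0$. For $n\ge R$ we can take $T=R^2$ and $a=CR^{-2}N_R^0$ in
Lemma \ref{lem.gauss}. By hypothesis, we may choose $R$ so large that $T\ge2t$ and
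$a\sqrt{tT}=C\sqrt t\,N_R^0/R<\delta$. Then \eqref{eq.gauss} gives
\begin{equation}\label{eq.unif}
\sup_{s\le t}\int_{B_R(y)}|u^n(s)|^2+\int_0^t\!\int_{B_R(y)}|\nb u^n|^2\lec RN_R^0
\qquad(y\in\R^3,\ n\ge R).
\end{equation}
Thus $u^n$ is bounded in $L^{10/3}(B\times(0,t))$ for each ball
$B=B_{2\rho}(x_0)$. By the Calder\'on-Zygmund inequality and \eqref{eq.unif},
$P_{x_0,\rho}[u^n]$ is bounded in $L^{3/2}(B\times(0,t))$. By \eqref{eq.NSE},
$\pd_tu^n$ is then bounded in $L^{3/2}(0,t;W^{-1,3/2}(B))$.

The Aubin-Lions and Arzel\`a-Ascoli theorems, with a diagonal argument, give a
subsequence such that $u^n\to u$ in $L^3_\loc(\R^3\times[0,\infty))$,
$\nb u^n\rightharpoonup\nb u$ in $L^2_\loc(\R^3\times[0,\infty))$, and
$\int u^n\cdot w\to\int u\cdot w$ locally uniformly on $[0,\infty)$ for each
compactly supported $w\in L^2$. So $u$ satisfies items 2 and 6 of
Definition \ref{def}, and $u(0)=u_0$.

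\emph{Step 3.} We claim that $P_{x_0,\rho}[u^n]\to P_{x_0,\rho}[u]$ in
$L^{3/2}(B\times(0,t))$. For $L>4\rho$, the contribution of $|y-x_0|<L$ to
\eqref{eq.P} converges, because $u^n\to u$ in $L^3_\loc$. The contribution of
$|y-x_0|\ge L$ is $O(1/L)$ uniformly in $n$, by \eqref{eq.unif}. This proves the
claim.

Subtract from $p^n(s)$ its mean over $B_1$. On $B_{2\rho}$, $\rho\ge1$, the result
equals $P_{0,\rho}[u^n]$ minus its mean over $B_1$. It therefore converges in
$L^{3/2}_\loc(\R^3\times[0,\infty))$ to some $p$, and items 1, 3 and 5 pass to the
limit. So does \eqref{eq.LEI} with $\phi=\zeta_L$, which gives
\[
\limsup_{t\to0^+}\int|u(t)|^2\zeta_L\le\int|u_0|^2\zeta_L .
\]
Together with weak continuity, this is item 4.
\end{proof}

\section{Uniqueness}\label{sec.unique}

Let $\PP=I-\nb\Delta^{-1}\dv$. The operator $\nb\PP$ is convolution with the sum of
a compactly supported distribution and a function of size $O((1+|x|)^{-4})$. Hence
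\begin{equation}\label{eq.seminorm}
\varphi\mapsto\sup_x\,(1+|x|)^4|\nb\PP\varphi(x)|
\end{equation}
is a continuous seminorm on the Schwartz space. In particular the kernel of
$\nb\PP e^{\tau\Delta}$ is integrable, and by scaling its $L^1$ norm is
$C\tau^{-1/2}$.

\begin{proof}[Proof of Theorem \ref{thm.unique}]
Let $u\in\cN(u_0)$, and let $\varphi$ be a smooth vector field on $\R^3\times[0,t]$
supported in $|x|<\rho$. Since $\dv\varphi$ has mean zero, the terms $c_{0,\rho}$
and $K(-y)$ in the pressure formula do not contribute to $\int p\dv\varphi$. Thus
$\int p\dv\varphi=-\int(u\otimes u):\nb^2\Delta^{-1}\dv\varphi$ at a.e.\ time, and
\eqref{eq.NSE} with items 4 and 6 gives
\[
\int u(t)\cdot\varphi(t)-\int u_0\cdot\varphi(0)
=\int_0^t\!\!\int\Big(u\cdot(\pd_s+\Delta)\varphi+(u\otimes u):\nb\PP\varphi\Big).
\]
Take $\varphi=\zeta_Le^{(t-s)\Delta}\psi$ with $\psi\in C_c^\infty$, and let
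$L\to\infty$. This is justified by item 2 and the continuity of
\eqref{eq.seminorm}. If also $v\in\cN(u_0)$ and $w=u-v$, we obtain
\[
\int w(t)\cdot\psi=\int_0^t\!\!\int(w\otimes u+v\otimes w):\nb\PP e^{(t-s)\Delta}\psi .
\]
Let $\e_2<\e_1$, and bound $u$ and $v$ by part 2 of Theorem \ref{thm.main} with
$c_0=1$. Taking the supremum over $\psi$ with $\|\psi\|_{L^2}=1$ and support in a
unit ball, we find for $t<R_0^2$ that
\[
\|w(t)\|_{L^2_\uloc}
\lec\e_2^{1/2}\int_0^t\frac{\|w(s)\|_{L^2_\uloc}}{\sqrt{s(t-s)}}\,ds
\le\pi\e_2^{1/2}\sup_{s<R_0^2}\|w(s)\|_{L^2_\uloc}.
\]
The last supremum is finite by item 2, so it is zero if $\e_2$ is small enough.
\end{proof}

\end{document}
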